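\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\dd}{\mathsf d}
\newcommand{\db}{\bar\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\jp}[1]{\langle #1\rangle}
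\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}

\begin{document}

\title{Which spectral $\zeta$-invariants lift to coverings?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 58J28, 58J50; Secondary 58J42, 20E26}
\keywords{Zeta-regularised traces, Coverings, Eta invariant, L\"uck approximation}

\begin{abstract}
Azzali and Paycha showed that the $\zeta$-regularised trace of a polynomial in an elliptic operator $D$ does not change when $D$ is lifted to a covering. We determine all piecewise continuous symbols $f$ for which $f(D)$ has this property, exactly or asymptotically. On a given non-trivial Riemannian covering, the regularised trace of $f(D)$ lifts for all Dirac-type operators if and only if $f$ is entire of exponential type at most the least displacement of a deck transformation. It lifts for all elliptic operators if and only if $f$ is a polynomial. The normalised regularised traces converge along all towers of finite coverings if and only if $f$ is continuous. This last result rests on a Dirac-type operator on a closed five-manifold whose normalised kernel dimensions and $\eta$-invariants diverge along a tower.
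\end{abstract}

\maketitle

\section*{Introduction}

Let $D$ be a formally self-adjoint elliptic differential operator on a closed connected manifold $M$, and let $X\to M$ be a connected regular covering with group $\Gamma$. Being local, $D$ has a lift $D_X$. A function $f(D)$ is usually not local, and one compares it with $f(D_X)$ through the spectral $\zeta$-functions
\[
\zeta^M_{f,w}(z)=\Tr\big(f(D)\,w(D)^{-z}\big),\qquad
\zeta^X_{f,w}(z)=\Tr_\Gamma\big(f(D_X)\,w(D_X)^{-z}\big),
\]
where $w$ is a positive weight.

Azzali and Paycha \cite[\S2.4]{AP} take $w(x)=x^2+1_{[0,\varepsilon]}(x^2)$ and $f=P\cdot h\circ w$, with $P$ a polynomial. Their lifting theorem says that $\zeta^X_{f,w}-\zeta^M_{f,w}$ is holomorphic at zero, that its value there is the $\Gamma$-trace of a smoothing operator, and that this value vanishes if $f$ is a polynomial. They treat the $\eta$-invariant when $D$ and $D_X$ are invertible. This raises two questions. Which other invariants lift? And if an invariant does not lift, is its value on $X$ at least the limit of its normalised values on finite coverings approximating $X$?

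We answer both questions for all {\bf admissible} $f$, that is, for functions which have one-sided limits everywhere and are symbols near infinity. No invertibility is assumed. Theorem \ref{thm:defect} shows that $\zeta^X_{f,w}-\zeta^M_{f,w}$ is entire. Its value at zero, the {\bf defect} $\nu_X(f;D)$, is independent of $w$ and bounded independently of $X$. For Dirac-type operators and the usual choices of $f$ much of this is known \cite{CG,Lo,Ra}. The new results are the following.

\begin{itemize}
\item Our first main result, Theorem \ref{thm:exact}, is the sharp form of the lifting theorem. Fix a metric on $M$ and a non-trivial covering $X$, and let $\ell$ be the least displacement of a non-trivial deck transformation. Then
\[
\nu_X(f;D)=0\ \text{ for all Dirac-type } D\iff f \text{ is entire of exponential type}\le\ell .
\]
The implication from right to left is the classical finite propagation argument \cite{CGT}; the point is the converse. It follows that, on each non-trivial covering, the polynomials of \cite{AP} are the only functions which lift for all elliptic operators (Corollary \ref{cor:poly}).

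\item Our second main result, Theorem \ref{thm:towers}, concerns towers $(X_i)$ of finite coverings converging to $X$:
\[
\nu_{X_i}(f;D)\to\nu_X(f;D)\ \text{ for all } D \text{ and all towers}\iff f\text{ is continuous}.
\]
Again the point is necessity. It comes from Theorem \ref{thm:example}, which gives a Dirac-type operator on a closed $5$-manifold and a tower, of degrees $d_i$, for which
\[
\dim\ker D_{X_i}/d_i\qquad\text{and}\qquad \eta(D_{X_i})/d_i
\]
{\it have no limit}. The same happens for a first-order elliptic operator on a closed $7$-manifold, with $X$ the {\it universal} covering.
\end{itemize}

The second result belongs to the approximation problem surveyed in \cite{Lu2}. L\"uck \cite{Lu1} proved that normalised Betti numbers converge along towers, and Jaikin-Zapirain \cite{JZ} proved the corresponding statement for every finite matrix over $\C\Gamma$. Vaillant \cite[\S4.4]{Va} raised the question of the convergence of $\eta(D_{X_i})/d_i$ for Dirac operators, and proved it for the signature operator. L\"uck and Schick \cite[\S1]{LS} point out that the analysis involved, due to Cheeger and Gromov, applies to other operators, whereas the convergence of the kernels is special to this one. Theorem \ref{thm:example} shows that this ingredient, and the conclusion with it, fail for Dirac-type operators. The closest negative results known to us are algebraic: they concern infinitely presented groups \cite{LO} and Fuglede--Kadison determinants \cite{Ka}.

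To get around \cite{JZ}, we use the fact that an elliptic operator encodes an infinite series in the group, rather than a finite sum. The construction has three steps.
\begin{itemize}
\item A finite automaton distinguishes two kinds of finite quotients of $\Gamma$. It yields representations of a surface group in which the generic rank of the augmentation ideal oscillates.
\item A Dirac operator with a generic potential on the surface computes this rank.
\item The representations occur in the fibrewise cohomology of one bundle of $3$-manifolds over the surface.
\end{itemize}
The idea of encoding machines in group rings of lamplighter type is due to Grabowski \cite{Gr}. The second step uses Berezin's polarisation argument for Toeplitz operators \cite{Be}.

Two cases are not settled here. Our Dirac-type operator carries a potential, so the question remains open for Dirac operators of Clifford connections, such as the spin Dirac operator. Moreover, our operator for the universal covering is not of Dirac type.

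Section \ref{sec:1} constructs the defect. Section \ref{sec:2} treats exact lifts and Section \ref{sec:3} treats towers.

\section{Regularised traces on coverings and their defect}\label{sec:1}

\subsection{Spectral measures and spectral $\zeta$-functions}
Let $n=\dim M$, and let $m\ge1$ be the order of $D$. The lift $D_X$ is essentially self-adjoint \cite{At}. Choose real smooth functions $\varphi_j$ with $\sum_j\varphi_j^2=1$, supported in evenly covered coordinate balls, and identify each ball with one of its sheets in $X$. The spectral measure of $D_X$ is the locally finite measure
\[
\mu_X(J)=\Tr_\Gamma 1_J(D_X)=\sum_j\Tr\big(\varphi_j\,1_J(D_X)\,\varphi_j\big).
\]
For finite $\Gamma$ it is the eigenvalue counting measure divided by $|\Gamma|$. A {\bf tower} is a decreasing sequence of finite index normal subgroups $\Gamma_i\subset\Gamma$ with trivial intersection. We write $X_i=X/\Gamma_i$ and $d_i=[\Gamma:\Gamma_i]$. A first-order $D$ is of {\bf Dirac type} for a given metric if its principal symbol has square $|\xi|^2$.

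Put $\jp x=(1+|x|^2)^{1/2}$. Let $S^a$ be the space of smooth functions on $\R$ for which all the norms $\|g\|_{a,r}=\max_{j\le r}\sup_x\jp x^{j-a}|g^{(j)}(x)|$ are finite.

\begin{defn}
A function $f\colon\R\to\C$ is {\bf admissible} if it has finite one-sided limits at every point and agrees outside a compact set with an element of some $S^a$. A {\bf weight} is an admissible function $w$ which, for some $c,q>0$, satisfies $w\ge c\jp x^q$ and agrees outside a compact set with an element of $S^q$. For $\Re z$ large we set $\zeta^X_{f,w}(z)=\int f\,w^{-z}\,d\mu_X$.
\end{defn}

An admissible function is locally bounded and has at most countably many discontinuities. If $f$ and $w$ are classical symbols near infinity, then $\zeta^M_{f,w}$ extends meromorphically to $\C$ \cite{Se}, and its finite part at zero is the {\bf spectral $\zeta$-invariant} of $f(D)$.

\begin{ex}
The function $w(x)=x^2+1_{[0,\varepsilon]}(x^2)$ is a weight, and $P\cdot h\circ w$ is admissible when $P$ is a polynomial and $h$ is a symbol on $(0,\infty)$. This is the setting of \cite{AP}. For $f=\sgn$, $w=\max(|x|,1)$ and finite $\Gamma$, we get $\zeta^X_{f,w}(0)=\eta(D_X)/|\Gamma|$.
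\end{ex}

\subsection{Comparing resolvents}
For $z\notin\R$ put $R_X=(D_X-z)^{-1}$ and $\kappa=\jp z/|\Im z|$.

\begin{lem}\label{lem:res}
The operators $T_j(z)=\varphi_j(R_X-R_M)\varphi_j$ are of trace class. For each integer $k>n$ their trace norms are at most $C_k\,\kappa^{2k+1}\jp z^{-k/m}$, with $C_k$ independent of $X$. The function $\tau_X=\sum_j\Tr T_j$ is holomorphic on $\C\setminus\R$, and $\tau_{X_i}\to\tau_X$ pointwise along any tower.
\end{lem}

\begin{proof}
Summing lifted local elliptic estimates and interpolating shows that the norm of $H^s(X)$ is equivalent to $\|\jp{D_X}^{s/m}\cdot\|$, uniformly in $X$. By the spectral theorem, $R_X\colon H^s\to H^{s+l}$ has norm at most $C\kappa\jp z^{l/m-1}$ for $0\le l\le m$. Let $\psi$ be a cut-off function in one of our balls. Since $[D,\psi]$ has order $m-1$,
\begin{equation}\label{eq:gain}
\|R_X[D,\psi]\|_{H^s\to H^{s+1}}\le C\kappa,\qquad
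\|R_X[D,\psi]\|_{H^s\to H^{s}}\le C\kappa\jp z^{-1/m}.
\end{equation}
Write $\varphi=\varphi_j$. If $\psi=1$ near $\supp\varphi$, then
\begin{equation}\label{eq:comm}
\varphi(R_X-R_M)\varphi=-\varphi R_X[D,\psi]R_M\varphi .
\end{equation}
Choose cut-offs $\psi_1,\dots,\psi_{2k}=\psi$ in the ball, each equal to $1$ near the support of the preceding one, with $\psi_1=1$ near $\supp\varphi$. Repeated use of $\psi_lR_X=R_X\psi_l+R_X[D,\psi_l]R_X$ gives
\[
T_j=-\varphi\,R_X[D,\psi_1]\cdots R_X[D,\psi_{2k}]\,R_M\varphi .
\]
Apply each estimate in \eqref{eq:gain} to $k$ of the factors. This gives $\|T_j\|_{L^2\to H^k}\le C\kappa^{2k+1}\jp z^{-k/m}$. The inclusion $H^k(M)\subset L^2(M)$ is of trace class for $k>n$, which proves the bound. Holomorphy follows.

Given a tower, choose $\psi_i\in C_c^\infty(X)$ with uniformly bounded derivatives, equal to $1$ on larger and larger balls, and with support embedding in $X_i$. Formula \eqref{eq:comm} holds with $X_i$ and $\psi_i$ in place of $M$ and $\psi$. Hence
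\[
|\langle\varphi(R_X-R_{X_i})\varphi u,u'\rangle|\le C_z\|u\|\,\|R_X^*\varphi u'\|_{L^2(\supp d\psi_i)}\longrightarrow0 .
\]
These operators are uniformly bounded from $L^2$ to $H^k$. Computing their traces in an eigenbasis of a Laplacian on $M$, dominated convergence shows that the traces tend to zero.
\end{proof}

\subsection{The defect}
Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\begin{thm}\label{thm:defect}
For every admissible $f$ the limit
\[
\nu_X(f)=\nu_X(f;D)=\lim_{R\to\infty}\int f(x)\chi(x/R)\,d(\mu_X-\mu_M)(x)
\]
exists, and it has the following properties.
\begin{enumerate}
\item For $g\in S^a$ we have $|\nu_X(g)|\le C\|g\|_{a,r}$, with $C$ and $r$ independent of $X$ and $g$. For each admissible $f$, $\sup_X|\nu_X(f)|<\infty$.
\item For every weight $w$, the difference $\zeta^X_{f,w}-\zeta^M_{f,w}$ extends to the entire function $z\mapsto\nu_X(fw^{-z})$. Its value at zero is $\nu_X(f)$.
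\item If $f$ is a polynomial, then $\nu_X(f)=0$.
\item Along a tower, $\nu_{X_i}(f)\to\nu_X(f)$ provided that $f$ is continuous at every atom of $\mu_X$.
\end{enumerate}
\end{thm}

\begin{proof}
For $g\in S^a$ and $z=x+iy$, put $\wt g(z)=\chi(y/\jp x)\sum_{j\le 2k+1}g^{(j)}(x)(iy)^j/j!$. Then $\db\wt g$ is supported in $|y|\le2\jp x$, and $|\db\wt g|\le C\|g\|_{a,2k+2}\jp x^{a-1}\kappa^{-2k-1}$. For compactly supported $g$, the Helffer--Sj\"ostrand formula (see \cite{Da}) gives
\begin{equation}\label{eq:HS}
\nu_X(g)=\frac1\pi\int_\C\db\wt g(z)\,\tau_X(z)\,dx\,dy .
\end{equation}
By Lemma \ref{lem:res}, if $k>\max(n,m(a+2))$, the right-hand side is continuous on $S^a$ and on $S^{a+1}$, uniformly in $X$. As $g\chi(\cdot/R)\to g$ in $S^{a+1}$, the limit $\nu_X(g)$ exists for all $g\in S^a$ and is given by \eqref{eq:HS}. Taking $g=\chi(\cdot/R)$ shows that $\mu_X([-R,R])$ grows polynomially in $R$, uniformly in $X$. Every admissible function is the sum of a symbol and a bounded compactly supported function, so existence and (1) follow.

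For $|z|$ bounded, $fw^{-z}$ is the sum of a holomorphic family in a fixed $S^a$ and a holomorphic family of bounded functions with fixed compact support. This gives (2).

If $g$ is a polynomial and $k$ is large, the integrand of \eqref{eq:HS} is $\db$ of the function $(\chi(y/\jp x)-1)\,g\,\tau_X$. This function vanishes near $\R$ and is rapidly decreasing, because $\kappa$ is bounded on its support. Stokes' theorem gives (3).

For symbols, (4) follows from \eqref{eq:HS} by dominated convergence. In particular $\mu_{X_i}\to\mu_X$ vaguely. The compactly supported part of $f$ is bounded and continuous $\mu_X$-almost everywhere, so its integrals converge too.
\end{proof}

\section{The $\zeta$-invariants which lift exactly}\label{sec:2}

In this section $M$ is Riemannian, $\Gamma$ is non-trivial, and
\[
\ell=\min\{d(x,\gamma x):x\in X,\ \gamma\in\Gamma\setminus\{1\}\}.
\]
We normalise the Fourier transform by $u(x)=\int\hat u(\tau)e^{i\tau x}d\tau$. By the Paley--Wiener--Schwartz theorem, an admissible $f$ extends to an entire function of exponential type at most $\ell$ exactly when $f$ is continuous and $\supp\hat f\subset[-\ell,\ell]$.

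\begin{thm}\label{thm:exact}
An admissible function $f$ satisfies $\nu_X(f;D)=0$ for every Dirac-type operator $D$ on the Riemannian manifold $M$ if and only if it extends to an entire function of exponential type at most $\ell$.
\end{thm}

\begin{proof}
{\it Sufficiency.} Let $g$ be a Schwartz function with $\supp\hat g\subset(-\ell,\ell)$. By finite propagation speed, the kernel $K$ of $g(D_X)$ vanishes at $(x,\gamma x)$ for $\gamma\ne1$, and the kernel of $g(D)$ is $\sum_\gamma K(x,\gamma y)$. So $\nu_X(g)=0$. Fix such a $g$ with $g(0)=1$. For $0<\theta<1$ the function $f(\theta x)g((1-\theta)x)$ is of the same kind. If $f\in S^a$, it tends to $f$ in $S^{a+1}$ as $\theta\to1$. Theorem \ref{thm:defect}(1) gives $\nu_X(f)=0$.

\smallskip
{\it Necessity.} We use the operators $D_t+c$, where $t,c\in\R$, $D_t=d+d^*+2t\Pi$ acts on forms, and $\Pi$ is the projection onto $0$-forms. Let $\sigma$ be the spectral measure of the scalar Laplacian $\Delta$ on $X$ minus that on $M$. The sum of the $0$-forms and the closure of the exact $1$-forms reduces $D_t$, and $D_t=D_0$ on its complement. On this sum, the polar decomposition of $d$ identifies $D_t$ with $2t$ on $\ker\Delta$, and with
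$\left(\begin{smallmatrix}2t&\sqrt\Delta\\ \sqrt\Delta&0\end{smallmatrix}\right)$ on two copies of $(\ker\Delta)^\perp$. Hence, for rapidly decreasing admissible $g$,
\begin{multline}\label{eq:mass}
\nu_X(g;D_t)-\nu_X(g;D_0)\\
=\int\Big[g\big(t+\sqrt{t^2+\lambda}\big)+g\big(t-\sqrt{t^2+\lambda}\big)-g(\sqrt\lambda)-g(-\sqrt\lambda)\Big]d\sigma(\lambda).
\end{multline}
Define an even tempered distribution $W$ by $\langle W,\hat u\rangle=\int[u(\sqrt\lambda)+u(-\sqrt\lambda)]\,d\sigma$.

Suppose that $\supp\hat f\not\subset[-\ell,\ell]$. The distribution $\hat f$ is smooth away from $0$. Replacing $f(x)$ by $f(-x)$ if necessary, we may assume that $\hat f$ has no zero on an interval $J=(\tau_1,\tau_2)$ with $\tau_1>\ell$. Any $g$ with $\hat g\in C_c^\infty(J)$ is then $f*k$ for a Schwartz function $k$. So for every Dirac-type $D$,
\[
\nu_X(g;D)=\int k(c)\,\nu_X(f;D-c)\,dc=0 .
\]
Apply \eqref{eq:mass} to $g(\cdot-t)$ and write $g(x)+g(-x)=G(x^2)$. We get
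\[
\int G(t^2+\lambda)\,d\sigma(\lambda)=\langle W,e^{-it\tau}\hat g\rangle\qquad(t\in\R).
\]
The left-hand side is even in $t$, so the distribution $\hat gW$ is even. It is supported in $J\subset(0,\infty)$, so it vanishes. Thus $W=0$ on $\pm J$, and both sides are zero.

Differentiating in $t^2$ at zero gives $\langle W,\hat u_k\rangle=0$ for all $k$, where $u_k(x)=G^{(k)}(x^2)$. From $u_k'=2xu_{k+1}$ we get $2\hat u_{k+1}'=\tau\hat u_k$. Take $\hat g\ge0$ and non-zero. By induction, $\hat u_k$ is even and supported in $(-\tau_2,\tau_2)$, and for $k\ge1$ it agrees near $[-\tau_1,\tau_1]$ with a polynomial of degree exactly $2k-2$. The part of $W$ supported in $[-\tau_1,\tau_1]$ is even and annihilates all these polynomials. All its moments vanish, so it is zero. Therefore $W=0$ on $(-\tau_2,\tau_2)$, and as $s\to0$,
\[
\int e^{-s\lambda}d\sigma=\tfrac12\big\langle W,(4\pi s)^{-1/2}e^{-\tau^2/4s}\big\rangle=O\big(e^{-\tau_1^2/4s}\big).
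\]
On the other hand, this integral equals $-\int_M\sum_{\gamma\ne1}k_s(x,\gamma x)\,dx$, where $k_s>0$ is the scalar heat kernel of $X$. By Varadhan's formula \cite{Var}, $-4s\log k_s(x,y)\to d(x,y)^2$ locally uniformly. So for each $\varepsilon>0$ the integral has modulus at least $e^{-(\ell+\varepsilon)^2/4s}$ for small $s$. This contradicts $\tau_1>\ell$.

Hence $f$ agrees almost everywhere with an entire function $f_0$ of exponential type at most $\ell$. The difference $h=f-f_0$ has compact support and vanishes off a countable set. Its defects vanish, by sufficiency applied to $f_0$. Fix $x_0$ and apply \eqref{eq:mass} to $h(\cdot+x_0-2t)$ with $t>0$. For fixed $\lambda$, the four arguments of $h$ are strictly monotone in $t$, except that the first is constantly $x_0$ when $\lambda=0$. Integrating over $1\le t\le2$ gives $h(x_0)\,\sigma(\{0\})=0$. Since $\sigma(\{0\})=|\Gamma|^{-1}-1\ne0$, we conclude that $h=0$.
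\end{proof}

\begin{cor}\label{cor:poly}
Let $X\to M$ be any non-trivial covering as above. An admissible function $f$ satisfies $\nu_X(f;D)=0$ for all formally self-adjoint elliptic differential operators $D$ on $M$ if and only if it is a polynomial.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:defect}(3). For necessity, rescale the metric to make $\ell$ arbitrarily small. Theorem \ref{thm:exact} shows that $f$ is continuous and that $\supp\hat f\subset\{0\}$.
\end{proof}

\section{The $\zeta$-invariants which lift along towers}\label{sec:3}

\subsection{An automaton on finite quotients}
Let
\[
\Lambda=\F_2[t^{\pm1},(1+t)^{-1}]\rtimes\Z^2,
\]
where the generators $t$ and $s$ of $\Z^2$ act by multiplication by $t$ and $1+t$. Let $a$ be the element $1$ of the ring. The group $\Lambda$ is generated by $a,t,s$ and is finitely presented \cite{Ba,GLSZ}. From now on $\Gamma=\Lambda^3$, with generators $a_j,t_j,s_j$ for $j=1,2,3$.

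For odd $N\ge3$, both $t$ and $1+t$ are units of $A_N=\F_2[t]/(1+t+\dots+t^{N-1})$. Let $o_N\ge N-1$ be the order of $1+t$. Then $\Lambda_N=A_N\rtimes(\Z/N\times\Z/o_N)$ is a finite quotient of $\Lambda$. As $N$ runs through the powers of $3$, the kernels decrease and have trivial intersection.

The characters of $A_N$ are the words $x\in\{0,1\}^{\Z/N}$ with even sum. By Fourier transform on $A_N$, the regular representation of $\Lambda_N$, restricted to $\langle a,t\rangle$, is a multiple of the representation with basis $(x,h)$, $h\in\Z/N$, given by
\[
t(x,h)=(x,h+1),\qquad a(x,h)=(-1)^{x_h}(x,h).
\]
We think of $x$ as a circular tape and of $h$ as a reading head. For a uniformly random tape, any $N-1$ cells are independent fair bits.

Let $G=\Lambda_N\times\Lambda_{N'}\times\Lambda_{N'}$ and $V=\C[G]$. Then $V$ has a basis of {\bf configurations}, each consisting of three tapes, three heads and a multiplicity index. The element $t_j$ moves head $j$. The elements $p_j=1+a_j$ and $\bar p_j=1-a_j$ are twice the projections onto the configurations in which head $j$ reads $0$ and $1$ respectively.

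Put $u=t_2t_3$. Consider the directed graph with vertices $\vin,1,\dots,6,\vout$ and the following edges, labelled by elements of $\Z\Gamma$:
\[
\begin{array}{lll}
\vin\to1:\ 1, & 1\to1:\ t_2^{\pm1},\,t_3^{\pm1}, & 1\to2:\ (p_2p_3u)^2\bar p_2\bar p_3,\\
2\to2:\ p_2p_3u, & 2\to3:\ \bar p_2\bar p_3u, & 3\to4:\ t_1t_2^{-1}p_1,\\
4\to4:\ t_1t_2^{-1}p_2, & 4\to5:\ t_2\bar p_2, & 5\to5:\ t_2p_2,\\
5\to3:\ p_3t_3^{-1}\bar p_2, & 5\to6:\ \bar p_3t_3^{-1}\bar p_2, & 6\to6:\ t_1^{\pm1},\,t_2^{\pm1},\,t_3^{\pm1},\\
6\to\vout:\ 1. &&
\end{array}
\]
Give each vertex $1,\dots,6$ a twin, joined to it in both directions by edges labelled $1$, and redirect each loop so that it ends at the twin. Let $\Theta$ be the resulting vertex set and $b_e$ the label of the edge $e$. There are now no loops, and each vertex other than $\vin$ and $\vout$ lies on a cycle with label $1$.

The label of a path is the product of its edge labels, from right to left. It acts on $V$ as a non-negative diagonal matrix followed by a fixed displacement of the heads. A configuration is {\bf accepted} if the label of some path from $\vin$ to $\vout$ does not annihilate it. Let $\acc(G)$ be the proportion of accepted configurations.

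\begin{lem}\label{lem:acc}
If $N>N'^2$, then $\acc(G)\le1/4$. If $N'>3(N+1)2^{N+1}$, then $\acc(G)\ge9/20$.
\end{lem}

\begin{proof}
At vertex $1$, heads $2$ and $3$ move freely. To reach vertex $3$ they must cross, simultaneously, a word $10^{k-1}1$ with $k\ge3$. Each passage through the vertices $3,4,5$ checks that head $1$ reads $0$ and then advances it by $k$ cells, while head $2$ runs back and forth over its word. The passage ends by moving head $3$ back one cell. Vertex $6$ is therefore reached after exactly $k$ passages.

Let $(x,h)$ be the first tape and head. We see that a configuration is accepted if and only if, for some $k\ge3$, tapes $2$ and $3$ both contain $10^{k-1}1$ cyclically and
\[
x_h=x_{h+k}=\dots=x_{h+(k-1)k}=0 .
\]
Necessarily $k\le N'$. If $N>N'^2$, these $k$ cells are distinct and independent, so $\acc(G)\le\sum_{k\ge3}2^{-k}=1/4$.

In the second case take $k=N$, so that the condition on $x$ is just $x_h=0$. Each of the tapes $2$ and $3$ has $3\cdot2^{N+1}$ disjoint independent blocks of length $N+1$. It therefore contains $10^{N-1}1$ with probability at least $1-e^{-3}$. Hence $\acc(G)\ge\frac12(1-e^{-3})^2>9/20$.
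\end{proof}

Choose strictly increasing sequences $N_i$ and $N_i'$ of powers of $3$ which satisfy the first condition of Lemma \ref{lem:acc} for odd $i$ and the second for even $i$. The kernels $\Gamma_i$ of the resulting quotients $\Gamma\to G_i$ form a tower, which we now fix.

Let $B$ be a closed Riemann surface whose genus $g$ is the number of edges. Write $\pi=\pi_1(B)$, with standard generators $\alpha_e,\beta_e$, and let $I\subset\C\pi$ be the augmentation ideal. For a finite-dimensional representation $\rho$ of $\pi$, put
\[
\cork\rho=\min_{b\in I}\dim\ker\rho(b).
\]
Given $c\in\C\setminus\{0\}$, define a representation of $\pi$ on $V^\Theta$ by
\begin{equation}\label{eq:rho}
\rho_G(\alpha_e)=1+c\,b_eE_{\theta'\theta}\quad\text{for }e\colon\theta\to\theta',\qquad\rho_G(\beta_e)=1,
\end{equation}
where the $E_{\theta'\theta}$ are matrix units.

\begin{lem}\label{lem:cork}
We have $\cork\rho_G=(2-\acc(G))\,|G|$.
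\end{lem}

\begin{proof}
Since $E_{\theta'\theta}^2=0$ for every edge, $\rho_G(I)$ is spanned by the operators $bE_{\theta'\theta}$, where $b$ is the label of a path of positive length from $\theta$ to $\theta'$.

Let $U_0$ be the span of the non-accepted configurations at the vertex $\vin$, and let $U=\rho_G(I)U_0$. Then $U$ has no component at $\vin$ or $\vout$. Every element of $\rho_G(I)$ maps $U_0\oplus U\oplus V_{\vout}$ into $U$. Its kernel therefore has dimension at least $\dim U_0+|G|=(2-\acc(G))|G|$.

Conversely, $\rho_G(I)$ contains $E_{\theta\theta}$ for every $\theta\ne\vin,\vout$. For each accepted configuration choose an accepting path, and use the free moves at vertex $6$ to cancel its displacement. Its label is then a non-negative diagonal matrix which does not vanish at that configuration. The sum of the operators of these paths and of the $E_{\theta\theta}$ has rank $(|\Theta|-2+\acc(G))|G|$.
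\end{proof}

\subsection{Toeplitz operators on the surface}
Choose a holomorphic line bundle $L_0$ on $B$ of degree $g-1$ with $H^0(L_0)=H^1(L_0)=0$; a generic one will do. Fix a point $p\in B$ and put $L=L_0(p)$. Choose Hermitian metrics on $B$ and $L$. For $v\in C^\infty(B,\C)$, define an operator on $S=L\oplus(L\otimes\Lambda^{0,1}B)$ by
\[
P_v(u,u')=\big(vu+\sqrt2\,\db^*u',\ \sqrt2\,\db u\big).
\]
Its principal symbol is Hermitian, with square $|\xi|^2$. For a representation $\rho$ of $\pi$ on a finite-dimensional Hilbert space $H$, let $P_{v,\rho}$ be $P_v$ twisted by the flat bundle $H_\rho$. It has index zero.

We call $\rho$ {\bf $\delta$-small} if $\|\rho(\gamma)-1\|\le\delta$ for the standard generators and their inverses. In that case $\rho^\dagger(\gamma)=\rho(\gamma^{-1})^*$ is also $\delta$-small. Moreover $\rho^\dagger(I)=\rho(I)^*$, so $\cork\rho^\dagger=\cork\rho$.

\begin{prop}\label{prop:toeplitz}
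There is $\delta>0$ with the following property. For every countable family of $\delta$-small representations there is a function $v$ such that, for all $\rho$ in the family,
\[
\dim\ker P_{v,\rho}=\dim\coker P_{v,\rho}=\cork\rho .
\]
\end{prop}

\begin{proof}
Choose $\phi\in C_c^\infty(\wt B)$ whose $\pi$-translates sum to $1$. For small $\delta$, the equivariant function $\sum_\gamma\phi(\gamma^{-1}z)\rho(\gamma)$ trivialises $H_\rho$. In this trivialisation the flat connection is $d+A$ with $\|A\|_\infty\le C\delta$, where $C$ does not depend on $\dim H$. Since $\db$ is invertible on $L_0$, we can fix $\delta$ so that $L_0\otimes H_\rho$ has no cohomology for any $\delta$-small $\rho$.

The exact sequence $0\to L_0\to L\to L_p\to0$ then shows that $H^1(L\otimes H_\rho)=0$ and that evaluation at $p$ is an isomorphism on $H^0(L\otimes H_\rho)$. Trivialise $L$ holomorphically over the disc $\wt B$, and fix a lift $\wt p$ of $p$. The holomorphic sections of $L\otimes H_\rho$ are then the functions $\Phi(z)\xi$ with $\xi\in H$, where $\Phi\colon\wt B\to\End H$ is holomorphic and
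\[
\Phi(\wt p)=1,\qquad\Phi(\gamma z)=j(\gamma,z)\rho(\gamma)\Phi(z).
\]
Here $j$ is the scalar automorphy factor of $L$. Let $\Psi$ be the corresponding function for $\rho^\dagger$.

The operator $\db^*$ twisted by $\rho$ is the formal adjoint of $\db$ twisted by $\rho^\dagger$. So it is injective, and its range is the annihilator of $H^0(L\otimes H_{\rho^\dagger})$. It follows that
\[
\ker P_{v,\rho}\cong\ker T_v(\rho),\qquad T_v(\rho)=\int_Bv\,\Psi^*\Phi\;h\,d\mathrm{vol},
\]
where $h>0$ is the metric of $L$ in our trivialisation.

We claim that
\begin{equation}\label{eq:all}
\{T_v(\rho):v\in C^\infty(B,\C)\}=\rho(\C\pi).
\end{equation}
Left multiplication on $\mathcal R=\rho(\C\pi)$, with the Hilbert--Schmidt norm, is a $\delta$-small representation. Its holomorphic section with value $1$ at $\wt p$ must be $\Phi$, by uniqueness. So $\Phi$ takes values in $\mathcal R$. Likewise $\Psi$ takes values in $\mathcal R^*$, and hence $T_v(\rho)\in\mathcal R$.

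Conversely, suppose that a linear form $l$ on $\End H$ annihilates every $T_v(\rho)$. The function $l(\Psi(z')^*\Phi(z))$ is holomorphic in $z$, antiholomorphic in $z'$, and zero on the diagonal. It therefore vanishes identically. Taking $z'=\wt p$ and $z=\gamma\wt p$ gives $l(\rho(\gamma))=0$ for all $\gamma$. This proves \eqref{eq:all}.

Let $\mathbf 1$ be the trivial representation, and let $\mathcal V=\{v:T_v(\mathbf 1)=0\}$, which is a Fr\'echet space. Applying \eqref{eq:all} to $\rho\oplus\mathbf 1$ shows that $v\mapsto T_v(\rho)$ is a continuous linear map from $\mathcal V$ onto $\rho(I)$. The set of $v\in\mathcal V$ for which $T_v(\rho)$ has maximal rank is thus open and dense. Baire's theorem finishes the proof.
\end{proof}

\subsection{A bundle of three-manifolds}\label{sec:bundle}
Let $F$ be the free group on $y_0,y_1,\dots,y_9$ and on generators $x_\theta$, $\theta\in\Theta$. Let $q\colon F\to\Gamma$ send $y_1,\dots,y_9$ to the nine generators of $\Gamma$ and the remaining generators to $1$. Let $\omega\colon F\to U(1)$ send $y_0$ to $\lambda$ and the remaining generators to $1$. We choose $\lambda\ne1$ such that $|1-\lambda|\,\|b_e\|_{\ell^1}\le\delta$ for all $e$.

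For each $\gamma\in\Gamma$ choose a word $y_\gamma$ in $y_1,\dots,y_9$ with $q(y_\gamma)=\gamma$. For an edge $e\colon\theta\to\theta'$ with $b_e=\sum n_\gamma\gamma$, let $\mathcal A_e$ be the automorphism of $F$ which fixes all generators except $x_{\theta'}$ and satisfies
\[
\mathcal A_e(x_{\theta'})=x_{\theta'}\prod_\gamma\big(y_\gamma x_\theta y_\gamma^{-1}\big)^{n_\gamma}\big(y_0y_\gamma x_\theta y_\gamma^{-1}y_0^{-1}\big)^{-n_\gamma},
\]
the product being taken in any order. Since $\theta\ne\theta'$, this is a product of Nielsen transvections. It preserves $q$ and $\omega$.

Let $Y$ be the connected sum of copies of $S^1\times S^2$ with $\pi_1(Y)=F$. Nielsen transvections are induced by handle slides \cite{La}. So $\mathcal A_e$ is induced by an orientation-preserving diffeomorphism of $Y$ fixing the base point. Let $\alpha_e$ act on $Y$ by this diffeomorphism, let $\beta_e$ act trivially, and put
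\[
M=(\wt B\times Y)/\pi .
\]
This is a closed oriented $5$-manifold with $\pi_1(M)=F\rtimes\pi$. We extend $q$ and $\omega$ by $1$ on $\pi$. They define a connected $\Gamma$-covering $X\to M$ and a flat Hermitian line bundle $\mathcal L$ on $M$.

Sections over the finite covering of $M$ with group $G$ are sections over $M$ twisted by $V=\C[G]$. The spaces $\mathcal H^k=H^k(Y;V\otimes\omega)$ are representations of $\pi$, hence flat bundles on $B$.

\begin{lem}\label{lem:fibre}
We have $\mathcal H^0=\mathcal H^3=0$. The representations $\mathcal H^1$ and $\mathcal H^2$ are isomorphic to $\delta$-small representations of corank $(11-\acc(G))|G|$.
\end{lem}

\begin{proof}
The element $y_0$ acts on $V\otimes\omega$ as the scalar $\lambda\ne1$, so $\mathcal H^0=\mathcal H^3=0$. A cocycle $\xi$ on $F$ is freely determined by its values on the generators, and every class has a unique representative with $\xi(y_0)=0$. Thus $\mathcal H^1=V^9\oplus V^\Theta$.

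As $x_\theta$ acts trivially, $\xi(yx_\theta y^{-1})=y\,\xi(x_\theta)$ for all $y\in F$. Therefore
\[
\xi(\mathcal A_ex_{\theta'})=\xi(x_{\theta'})+(1-\lambda)\,b_e\,\xi(x_\theta).
\]
The generator $\alpha_e$ acts by $(\mathcal A_e^{-1})^*$. So $\mathcal H^1$ is the sum of the trivial representation $V^9$ and the representation \eqref{eq:rho} with $c=\lambda-1$. It is $\delta$-small by the choice of $\lambda$, and Lemma \ref{lem:cork} gives its corank. By Poincar\'e duality, $\mathcal H^2\cong(\mathcal H^1)^\dagger$.
\end{proof}

Choose $v$ by Proposition \ref{prop:toeplitz} for the representations $\mathcal H^1$ and $\mathcal H^2$ of all the groups $G_i$. Let $\Omega^k$ be the space of fibrewise $k$-forms on $M$ with values in $S\otimes\mathcal L$. On $\wt B\times Y$, the fibrewise differential $d_Y$ and the operator $P_v$ act in different variables. They commute and descend to $M$. Hence
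\begin{equation}\label{eq:cone}
\dd(u,u')=(d_Yu,\ P_vu-d_Yu'),\qquad(u,u')\in\Omega^k\oplus\Omega^{k-1},
\end{equation}
defines a complex of first-order differential operators.

\begin{prop}\label{prop:complex}
The operator $\dd+\dd^*$ is of Dirac type for a suitable metric on $M$. On $X_i$, the even and the odd cohomology of $\dd$ both have dimension $2(11-\acc(G_i))\,d_i$.
\end{prop}

\begin{proof}
Take a metric on $M$ for which the leaves $\wt B\times\{y\}$ are orthogonal to the fibres and carry the metric of $B$. Split a covector as $\xi=\xi_B+\xi_Y$ accordingly. The symbol of $\dd$ is
\[
\sigma=\begin{pmatrix}A&0\\C&-A\end{pmatrix},\qquad A=i\xi_Y\wedge,
\]
where $C$ is Hermitian, commutes with $A$, and has square $|\xi_B|^2$. So $\sigma^2=0$ and $\sigma\sigma^*+\sigma^*\sigma=|\xi_B|^2+|\xi_Y|^2$.

On $X_i$, Hodge theory on $Y$ and a partition of unity on $B$ identify the $k$-th cohomology of $d_Y$ with $C^\infty(B;S\otimes\mathcal H^k)$. The map induced by $P_v$ is $P_{v,\mathcal H^k}$. The long exact sequence of the mapping cone \eqref{eq:cone} gives
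\[
\dim H^k(\dd)=\dim\ker P_{v,\mathcal H^k}+\dim\coker P_{v,\mathcal H^{k-1}}.
\]
By Lemma \ref{lem:fibre} and Proposition \ref{prop:toeplitz}, these dimensions are $0,r,2r,r,0$ for $k=0,\dots,4$, where $r=(11-\acc(G_i))d_i$.
\end{proof}

\subsection{Passing to a universal covering}
We now enlarge $M$ so that its fundamental group becomes $\Gamma$. The complex is extended so as to be locally contractible away from $M$.

\begin{prop}\label{prop:universal}
There is a closed $7$-manifold $M'$ with $\pi_1(M')=\Gamma$, carrying a $\Z_2$-graded elliptic complex $\dd'$ of first-order differential operators, with the following property. On the covering of $M'$ defined by $\Gamma_i$, the even and the odd cohomology of $\dd'$ both have dimension $2(11-\acc(G_i))\,d_i$.
\end{prop}

\begin{proof}
Let $U_r\subset\C\subset S^2$ be the disc $|z|<r$. Since $\Gamma$ is finitely presented, the kernel of $q\colon\pi_1(M\times S^2)\to\Gamma$ is normally generated by finitely many loops. We represent them by disjoint embedded circles outside $M\times\overline{U}_2$. Surgery on these circles gives a manifold $M'\supset M\times U_2$ with fundamental group $\Gamma$.

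On $M\times U_2$, let $(E_1,\dd_1)$ be the graded tensor product of \eqref{eq:cone} with the Dolbeault complex of $U_2$. Denote its symbol by $\sigma_1$. Choose a graded bundle $E_1^\perp$ such that $E_1\oplus E_1^\perp$ is trivial in each parity, and extend this sum to a trivial bundle $T$ on $M'$. Let $\beta\in C_c^\infty(M\times U_2)$ be equal to $1$ near $M\times\overline U_1$.

On the graded tensor product $E_2=T\otimes\Lambda T^*M'$, define a symbol $\sigma_2$ as follows. On $E_1\otimes\Lambda T^*M'$ put
\[
\sigma_2(\xi)=\beta\,\sigma_1(\xi)\otimes1+(1-\beta)\,1\otimes i\xi\wedge .
\]
On $E_1^\perp\otimes\Lambda T^*M'$, and outside $M\times U_2$, put $\sigma_2(\xi)=1\otimes i\xi\wedge$. For $\xi\ne0$ this is an exact complex, being a tensor product with at least one exact factor. Choose an odd first-order operator $\dd_2$ with symbol $\sigma_2$ which, over $M\times U_1$, has $(E_1\otimes\Lambda^0,\dd_1)$ as a direct summand. Since $\sigma_2^2=0$, the operator $\dd_2^2$ has order at most one.

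On $E_2\oplus E_2$, with the parity of the second copy reversed, put
\[
\dd''(u,u')=(\dd_2u-\dd_2^2u',\ u-\dd_2u').
\]
Then $(\dd'')^2=0$, and $(u,u')\mapsto(u',0)$ is a contracting homotopy. The symbol of $\dd''$ is triangular with exact diagonal entries, hence exact.

Over $M\times U_1$, the complex $\dd''$ has the direct summand $(\dd_1u,\,u-\dd_1u')$. Replace this summand by $(\dd_1u,\,zu-\dd_1u')$, gluing over $z\ne0$ by the isomorphism of complexes $(u,u')\mapsto(u,zu')$. The result is an elliptic complex $\dd'$ on $M'$.

Away from $M\times\{0\}$, the complex $\dd'$ is contractible by a bundle map. So is the complementary summand over $M\times U_1$. By the Mayer--Vietoris sequence, the cohomology of $\dd'$ on the $i$-th covering is that of the cone of multiplication by $z$ on $(E_1,\dd_1)$ over $X_i\times U_1$. On the disc, with parameters in $X_i$, the operator $\db$ is surjective and its kernel consists of the functions holomorphic in $z$. On this kernel, multiplication by $z$ is injective, and its cokernel is given by evaluation at $0$. We obtain the cohomology of $\dd$ on $X_i$ with the parity reversed, and Proposition \ref{prop:complex} applies.
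\end{proof}

\subsection{Kernels, $\eta$-invariants and the classification}

\begin{thm}\label{thm:example}
For the finitely presented metabelian group $\Gamma$ and the tower $(\Gamma_i)$ above, there exist
\begin{enumerate}
\item[(a)] a Dirac-type operator $D$ on a closed $5$-manifold with a $\Gamma$-covering $X$;
\item[(b)] a formally self-adjoint first-order elliptic differential operator $D$ on a closed $7$-manifold with fundamental group $\Gamma$ and universal covering $X$,
\end{enumerate}
with the following properties. No lift of $D$ has spectrum in $(-2,0)$, and
\[
\frac{\dim\ker D_{X_i}}{d_i}\ge\frac{43}2\quad\text{for odd }i,\qquad
\frac{\dim\ker D_{X_i}}{d_i}\le\frac{43}2-\frac25\quad\text{for even }i .
\]
\end{thm}

\begin{proof}
Let $D_0$ be $\dd+\dd^*$ in case (a) and $\dd'+\dd'^*$ in case (b). Let $\epsilon$ be the grading operator, and put $D=D_0+\epsilon-1$. On every covering $(D+1)^2=D_0^2+1$. So $D$ has no spectrum in $(-2,0)$, and its kernel is the even part of $\ker D_0$. By Hodge theory and Propositions \ref{prop:complex} and \ref{prop:universal},
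\[
\dim\ker D_{X_i}/d_i=22-2\acc(G_i).
\]
Now apply Lemma \ref{lem:acc}.
\end{proof}

\begin{thm}\label{thm:towers}
For an admissible function $f$, the following are equivalent.
\begin{enumerate}
\item The function $f$ is continuous.
\item We have $\nu_{X_i}(f;D)\to\nu_X(f;D)$ for all $M$, $D$, $X$ and all towers.
\item The sequence $\nu_{X_i}(f;D)$ converges for all towers whenever $D$ is of Dirac type.
\item The sequence $\nu_{X_i}(f;D)$ converges for all towers whenever $D$ has order one and $X$ is the universal covering.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:defect}(4) shows that (1) implies (2), and (2) clearly implies (3) and (4).

Suppose that $f$ is discontinuous at $x_0$, and let $D$ be either operator of Theorem \ref{thm:example}. Put $f_s(x)=f(x_0+sx)$. Choose the sign of $s\ne0$ so that $c=f_s(0+)-f_s(0)$ is non-zero. The atoms of $\mu_X$ and the discontinuities of $f$ are countable in number. So, by avoiding countably many values of $s$, we can make $f_s$ continuous at every non-zero atom of $\mu_X$.

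Let $f_*$ equal $f_s(0+)$ on $(-1,0]$ and $f_s$ elsewhere. Then $f_*$ is admissible and continuous at every atom of $\mu_X$. Because of the spectral gap $(-2,0)$,
\begin{equation}\label{eq:jump}
\nu_{X_i}(f;x_0+sD)=\nu_{X_i}(f_*;D)-c\Big(\frac{\dim\ker D_{X_i}}{d_i}-\dim\ker D\Big).
\end{equation}
The first term on the right converges by Theorem \ref{thm:defect}(4), and the second diverges by Theorem \ref{thm:example}. In case (a), $x_0+sD$ is of Dirac type for a rescaled metric. So both (3) and (4) fail.
\end{proof}

\begin{cor}\label{cor:eta}
For both operators of Theorem \ref{thm:example},
\[
\limsup_{i\to\infty}\frac{\eta(D_{X_i})}{d_i}-\liminf_{i\to\infty}\frac{\eta(D_{X_i})}{d_i}\ge\frac25 .
\]
In particular, the normalised $\eta$-invariants do not converge to the $L^2$-$\eta$-invariant.
\end{cor}

\begin{proof}
By Theorem \ref{thm:defect}(2), $\eta(D_{X_i})/d_i=\eta(D)+\nu_{X_i}(\sgn;D)$. Apply \eqref{eq:jump} with $f=\sgn$, $x_0=0$ and $s=c=1$.
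\end{proof}

\begin{rk}
Vague convergence of the spectral measures gives Kazhdan's inequality $\limsup_i\dim\ker D_{X_i}/d_i\le\dim_\Gamma\ker D_X$. For our operators the right-hand side is therefore at least $43/2$. Along the tower $(\Gamma_{2i})$ the inequality is thus strict, by at least $2/5$. So the analogue of L\"uck's theorem fails for Dirac-type operators even when the deck group is finitely presented and metabelian.
\end{rk}

\end{document}
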